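\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A short proof of the sharp criteria for polyharmonic Lane-Emden equations and systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short self-contained proof of a theorem of Lei and Li on positive entire solutions of the $2k$-order Lane-Emden equation and system. In the critical and supercritical cases, the solutions come from Schauder's theorem applied to a truncated Riesz potential with a free additive constant. One integration by parts shows that this constant is nonnegative, so that the truncation is inactive. This replaces the shooting method and the Pohozaev identities for Navier problems. In the subcritical case, nonexistence follows from one test function estimate and one connectedness argument for the Kelvin transform.
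\end{abstract}

\section{Introduction}

This paper is concerned with positive solutions of the equation
\begin{equation}\label{eq}
(-\Delta)^k u=u^p \quad \text{in } \R^n,
\end{equation}
and of the Lane-Emden type system
\begin{equation}\label{sys}
\left\{
\begin{array}{l}
(-\Delta)^k u=v^q,\\
(-\Delta)^k v=u^p
\end{array}
\right. \quad \text{in } \R^n .
\end{equation}
Here $p,q>0$. Solutions belong to $C^{2k}(\R^n)$, and nothing is assumed about them at infinity.

For $k=1$, the exponent $\frac{n+2}{n-2}$ separates nonexistence from existence for (\ref{eq}) (cf. \cite{GS}), and (\ref{sys}) is solvable on and above the critical hyperbola (cf. \cite{SZ}). The criteria for all orders form Theorem 1.1 of Lei and Li \cite{LL}, which we prove here.

\begin{theorem}\label{main}
Let $k$ be an integer with $1\le k<n/2$.

(1) Let $p>0$ if $k$ is odd, and $p>1$ if $k$ is even. Then (\ref{eq}) has a positive solution if and only if $p\ge\frac{n+2k}{n-2k}$.

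(2) The system (\ref{sys}) has a positive solution $(u,v)$ whenever
\begin{equation}\label{hyp}
\frac1{p+1}+\frac1{q+1}\le\frac{n-2k}{n}.
\end{equation}
\end{theorem}

\paragraph{Remark 1.1.}
\begin{enumerate}
\item The restriction $p>1$ for even $k$ is not written in \cite{LL}, but it is necessary (cf. \cite{NNPY}). Indeed, let $0<p\le1$, and let $w$ solve $w^{(2k)}=w^p$ with $w(0)=1$ and $w'(0)=\cdots=w^{(2k-1)}(0)=0$. Then $w$ is even, $w\ge1$, and $w$ is global because $w^p\le w$. For even $k$, $u(x)=w(x_1)$ solves (\ref{eq}). Thus Theorem \ref{main} covers every $p>0$ for which the criterion is true.

\item The converse of (2) is not a part of the theorem. Proofs of it have recently appeared in the preprints \cite{OAI} for $k=1$, and \cite{Le} for $k\ge2$, $p,q\ge1$, $pq>1$. We do not use them.
\end{enumerate}

First, consider nonexistence. For $p>1$ it is due to Gidas and Spruck \cite{GS} when $k=1$, to Lin \cite{Lin} when $k=2$, and to Wei and Xu \cite{WX} in general. For odd $k$ and $p\le1$, see \cite{NNPY}. The most direct earlier route known to us for $p>1$ is that of Ng\^o and Ye \cite{NY}. They pass to an integral equation by the test function method \cite{MP} and the representation theorem of Caristi, D'Ambrosio and Mitidieri \cite{CDM}. That equation is then treated by the scaling spheres of Dai and Qin \cite{DQ}, a variant of the moving planes and spheres in integral form \cite{CLO,YLi}.

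Section 2 follows this route, and shortens it in three ways. We dilate the solution instead of the sphere. Then the parameter value $0$ is admissible, and no separate argument is needed to start the spheres. We continue them by a sup norm estimate on sets of small measure, in the spirit of \cite{BN}, so the Hardy-Littlewood-Sobolev (HLS) inequality is not needed. Finally, the estimate which yields the integral equation also yields the contradiction, and the bootstrap of \cite{DQ} disappears.

Next, consider existence. In \cite{LL}, the critical case rests on Lieb's extremal functions \cite{Lieb}, and the supercritical case on Li's shooting method \cite{Li}; see also Liu, Guo and Zhang \cite{LGZ} and Villavert \cite{V}. There (\ref{sys}) is written as $2k$ second order ODEs. A target map is defined on the initial data, its continuity is checked case by case, and its degree is computed. A Pohozaev identity for the $2k$ components then excludes solutions of the Navier problem in a ball. The recent paper \cite{Le} still takes its solutions from this construction. For fractional systems of order less than two, a compactness argument starting from balls is given in \cite{LLZ}.

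The main simplification of this paper is a different construction. With $I$ the Riesz potential of order $2k$ over a ball, we solve
$$
u=(c+Iv^q)_+,\qquad v=(c+Iu^p)_+,\qquad \max\{u(0),v(0)\}=1,
$$
where the constant $c$ is one of the unknowns. Schauder's theorem does this at once for all $p,q>0$. Condition (\ref{hyp}) forces $c\ge0$, so $(u,v)$ solves (\ref{sys}) in the ball, and it remains to enlarge the ball. No ODE, no intermediate Laplacian and no boundary value problem occurs, and the critical case needs no separate treatment. The computation which gives $c\ge0$ is a Pohozaev identity in integral form, as in \cite{LL,DZ}. A related use of such an identity, to exclude ground states of $(-\Delta)^su=(u-C)_+^p$ with $C>0$, is in \cite{CGHMV}.

Section 2 proves the `only if' part of Theorem \ref{main} (1). Section 3 proves (2) and the `if' part of (1). The two sections are independent. Throughout, $\alpha=2k$, $B_R=B_R(0)$, and
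$$
K(x)=\kappa|x|^{\alpha-n},\qquad \kappa=\kappa(n,k)>0,
$$
is the fundamental solution of $(-\Delta)^k$. Both $K$ and $\nabla K$ are locally integrable, since $\alpha>1$.

\section{Subcritical case: scalar equation}

In this section $u$ is a positive solution of (\ref{eq}), and
$$
N(R)=\int_{B_R}u\,dx .
$$
Constants $C$ may depend on $u$, but not on $x$, $r$ or $R$. Fix a radially nonincreasing $\eta\in C_c^\infty(B_2)$ with $0\le\eta\le1$ and $\eta=1$ in $B_1$. Put $K_r(x)=K(x)\eta(x/r)$. We begin with a local representation formula.

\begin{proposition}\label{local}
For all $x\in\R^n$ and $r>0$,
\begin{equation}\label{loc}
|u(x)-(K_r*u^p)(x)|\le Cr^{-n}N(|x|+2r).
\end{equation}
\end{proposition}

\begin{proof}
We have $(-\Delta)^kK_1=\delta+h$ with $h\in C_c^\infty(B_2)$. By scaling, $(-\Delta)^kK_r=\delta+r^{-n}h(\cdot/r)$. Convolving with $u$ gives $K_r*u^p=u+r^{-n}h(\cdot/r)*u$, and (\ref{loc}) follows.
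\end{proof}

\subsection{Reduction to the HLS type equation}

\begin{proposition}\label{rep}
If $p>1$, then $u=K*u^p$ in $\R^n$, and
\begin{equation}\label{upper}
N(R)\le CR^{\,n-\frac{\alpha}{p-1}}\quad\text{for all } R>0.
\end{equation}
\end{proposition}

\begin{proof}
Take an integer $m\ge\frac{\alpha p}{p-1}$ and set $\varphi(x)=\eta^m(x/R)$. Since $m-\alpha\ge m/p$, we have $|\Delta^k\varphi|\le CR^{-\alpha}\varphi^{1/p}$. Let $J=\int u\varphi^{1/p}dx$. By the H\"older inequality and (\ref{eq}),
$$
J^p\le CR^{n(p-1)}\int u^p\varphi\,dx=CR^{n(p-1)}\int u\,(-\Delta)^k\varphi\,dx\le CR^{n(p-1)-\alpha}J .
$$
As $N(R)\le J$, this gives (\ref{upper}). Hence the right side of (\ref{loc}) tends to zero as $r\to\infty$, and $u=K*u^p$ by monotone convergence.
\end{proof}

\subsection{Nonexistence for $p>1$}

\begin{theorem}\label{liou}
If $1<p<\frac{n+\alpha}{n-\alpha}$, then (\ref{eq}) has no positive solution.
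\end{theorem}

\begin{proof}
Suppose that $u$ is one. Write $D=B_1\setminus\{0\}$, $x^*=x/|x|^2$ and $\tau=n+\alpha-p(n-\alpha)>0$. For $\lambda\ge0$ and $x\ne0$, define
$$
U_\lambda(x)=u(\lambda x),\qquad V_\lambda(x)=|x|^{\alpha-n}u(\lambda x^*).
$$

{\it Step 1.} We derive a formula for $V_\lambda-U_\lambda$ when $\lambda>0$. The kernel
$$
L(x,y):=|y|^{\alpha-n}K(x-y^*)=\kappa\big(|x-y|^2+(1-|x|^2)(1-|y|^2)\big)^{\frac{\alpha-n}2}
$$
is symmetric, and $0<L(x,y)<K(x-y)$ for $x,y\in D$. By Proposition \ref{rep}, $U_\lambda=\lambda^\alpha K*U_\lambda^p$. Substituting $y\mapsto y^*$ in the part of this integral outside $B_1$, we get, for all $x\neq0$,
$$
U_\lambda(x)=\lambda^\alpha\int_D\big[K(x-y)U_\lambda^p(y)+L(x,y)|y|^{-\tau}V_\lambda^p(y)\big]dy .
$$
Replace $x$ by $x^*$ and multiply by $|x|^{\alpha-n}$. The left side becomes $V_\lambda(x)$. The two kernels are interchanged, because $L$ is symmetric and $|x||y||x^*-y^*|=|x-y|$. Subtracting, we obtain
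\begin{equation}\label{diff}
V_\lambda(x)-U_\lambda(x)=\lambda^\alpha\int_D\big[K(x-y)-L(x,y)\big]\big[|y|^{-\tau}V_\lambda^p(y)-U_\lambda^p(y)\big]dy .
\end{equation}

{\it Step 2.} We claim that $S=\{\lambda\ge0: V_\lambda\ge U_\lambda \text{ in } D\}$ is all of $[0,\infty)$. It is closed and contains $0$, so it suffices to show that it is relatively open.

Let $\mu\in S$. Then $V_\mu>U_\mu$ in $D$. For $\mu=0$ this is the inequality $|x|^{\alpha-n}>1$, and for $\mu>0$ it follows from (\ref{diff}) and $\tau>0$. By dominated convergence, the measure of
$$
\Sigma_\lambda=\{x\in D: V_\lambda(x)<U_\lambda(x)\}
$$
therefore tends to zero as $\lambda\to\mu$. Let $0<\lambda\le\mu+1$, $A=\sup_{B_{\mu+1}}u$ and $d_\lambda=\sup_D(U_\lambda-V_\lambda)_+\le A$. In $D$ we have
$$
U_\lambda^p-|y|^{-\tau}V_\lambda^p\le U_\lambda^p-V_\lambda^p\le pA^{p-1}d_\lambda\mathbf 1_{\Sigma_\lambda}.
$$
Thus (\ref{diff}) gives
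$$
d_\lambda\le d_\lambda\,(\mu+1)^\alpha pA^{p-1}\sup_{x\in D}\int_{\Sigma_\lambda}K(x-y)\,dy .
$$
The last supremum tends to zero with $|\Sigma_\lambda|$, since $K\in L^1(B_2)$. Hence $d_\lambda=0$ for $\lambda$ near $\mu$, and the claim follows.

{\it Step 3.} For $|e|=1$ and $\lambda>1$, Step 2 at $x=e/\lambda$ reads $\lambda^{n-\alpha}u(\lambda^2e)\ge u(e)$. That is,
$$
u(y)\ge|y|^{-\frac{n-\alpha}2}\min_{\partial B_1}u\quad\text{for } |y|>1 .
$$
This contradicts (\ref{upper}) as $R\to\infty$, because $p<\frac{n+\alpha}{n-\alpha}$ means $\frac{n-\alpha}2<\frac\alpha{p-1}$.
\end{proof}

\subsection{Nonexistence for $p\le1$}

This subsection is needed only for the exponents $p\le1$ in Theorem \ref{main} (1).

\begin{theorem}\label{sub}
If $k$ is odd and $0<p\le1$, then (\ref{eq}) has no positive solution.
\end{theorem}

\begin{proof}
Suppose that $u$ is one. Since $k$ is odd, its spherical mean satisfies $\Delta^k\bar u\le0$, so $\Delta^{k-1}\bar u\le\Delta^{k-1}u(0)$. Integrating the radial Laplacian $k-1$ more times gives $\bar u(t)\le C(1+t^{\alpha-2})$. Hence
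\begin{equation}\label{poly}
N(R)\le CR^{n+\alpha-2}\quad\text{for } R\ge1 .
\end{equation}
Let $R\ge2^n$ and $r=R^{1-1/n}\le R/2$. By (\ref{loc}) and (\ref{poly}), in $B_R$ we have
$$
u-K_r*u^p\le\min\{u,CR^{\alpha-1}\}\le u^p(CR^{\alpha-1})^{1-p}\le CR^{\alpha-1}u^p .
$$
Integrate over $B_R$, and use $\|K_r\|_{L^1}\le Cr^\alpha$. Then test (\ref{eq}) with $\eta(x/2R)$. This yields
$$
N(R)\le C(r^\alpha+R^{\alpha-1})\int_{B_{2R}}u^p\,dx\le C(R^{-\alpha/n}+R^{-1})N(4R).
$$
So $N(4R)/N(R)\to\infty$ as $R\to\infty$, which contradicts (\ref{poly}).
\end{proof}

\section{Critical and supercritical cases: system}

We use Schauder's theorem in the following form \cite[Corollary 11.2]{GT}: a continuous map of a nonempty closed convex subset of a Banach space into itself has a fixed point if its image is precompact.

\subsection{Existence in a ball}

Fix $R>0$, and write $If(x)=\int_{B_R}K(x-y)f(y)\,dy$.

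\begin{proposition}\label{ball}
Assume (\ref{hyp}). There exist a constant $c\ge0$ and continuous functions $u,v:\overline B_R\to[0,1]$ such that
\begin{equation}\label{bs}
u=c+Iv^q,\qquad v=c+Iu^p,\qquad \max\{u(0),v(0)\}=1 .
\end{equation}
If $p=q$, one can take $u=v$.
\end{proposition}

\begin{proof}
{\it Step 1.} Let $X\subset C(\overline B_R)^2$ be the closed convex set of pairs of radially nonincreasing functions with values in $[0,1]$. For $(u,v)\in X$, define
$$
c=1-\max\{Iv^q(0),Iu^p(0)\},\qquad T(u,v)=\big((c+Iv^q)_+,\,(c+Iu^p)_+\big).
$$
The convolution of two nonnegative radially nonincreasing functions is radially nonincreasing. (By the layer cake formula, it is enough to check this for characteristic functions of centered balls.) Thus $T$ maps $X$ into $X$. Since $K$ and $\nabla K$ are locally integrable, $I$ is bounded from $C(\overline B_R)$ to $C^1(\overline B_R)$. So $T$ is continuous and $T(X)$ is precompact, and $T$ has a fixed point $(u,v)$. If $p=q$, we apply the same argument to the invariant subset $\{u=v\}$ of $X$. The choice of $c$ gives $\max\{u(0),v(0)\}=1$.

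{\it Step 2.} It remains to show that $c\ge0$, for then the positive parts can be dropped. Set
$$
E=\int_{B_R}u^p\,Iv^q\,dx=\int_{B_R}v^q\,Iu^p\,dx\ge0 .
$$
Since $\nabla K$ is odd and $z\cdot\nabla K(z)=(\alpha-n)K(z)$, Fubini's theorem gives
\begin{align*}
&\int_{B_R}\big(u^p\,x\cdot\nabla Iv^q+v^q\,x\cdot\nabla Iu^p\big)dx\\
&\qquad=\int_{B_R}\int_{B_R}u^p(x)v^q(y)\,(x-y)\cdot\nabla K(x-y)\,dy\,dx=(\alpha-n)E .
\end{align*}
From $u=(c+Iv^q)_+$ we see that $u^{p+1}\in C^1(\overline B_R)$, and
$$
u^{p+1}=u^p(c+Iv^q),\qquad \nabla u^{p+1}=(p+1)u^p\,\nabla Iv^q .
$$
The corresponding formulas hold for $v^{q+1}$. Hence the nonnegative function $F=\frac{u^{p+1}}{p+1}+\frac{v^{q+1}}{q+1}$ satisfies
\begin{align*}
0&\le R\int_{\partial B_R}F\,ds=\int_{B_R}(nF+x\cdot\nabla F)\,dx\\
&=\Big(\frac n{p+1}+\frac n{q+1}-(n-\alpha)\Big)E+nc\int_{B_R}\Big(\frac{u^p}{p+1}+\frac{v^q}{q+1}\Big)dx .
\end{align*}
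By (\ref{hyp}) the coefficient of $E$ is at most zero. The last integral is positive, because $\max\{u(0),v(0)\}=1$. Therefore $c\ge0$.
\end{proof}

\subsection{Existence in the whole space}

\begin{theorem}\label{exist}
If (\ref{hyp}) holds, then (\ref{sys}) has a positive solution $(u,v)$. If in addition $p=q$, one can take $u=v$.
\end{theorem}

\begin{proof}
Let $(u_R,v_R)$ be given by Proposition \ref{ball}. For $|z|\ge1$ we have $|\nabla K(z)|\le nK(z)$. Also $0\le v_R\le1$, and $Iv_R^q\le u_R\le1$ because $c\ge0$. So, in $B_R$,
$$
|\nabla u_R|\le\|\nabla K\|_{L^1(B_1)}+nIv_R^q\le\|\nabla K\|_{L^1(B_1)}+n ,
$$
and likewise for $v_R$. Along a sequence $R\to\infty$, the pairs $(u_R,v_R)$ thus converge locally uniformly to a pair of Lipschitz functions $(u,v)$ with $\max\{u(0),v(0)\}=1$.

By (\ref{bs}) and Fatou's lemma, $u\ge K*v^q$ and $v\ge K*u^p$. As $u,v$ are not both identically zero, both are positive everywhere. Each pair $(u_R,v_R)$ solves (\ref{sys}) in $B_R$ in the sense of distributions, so $(u,v)$ does so in $\R^n$. The right sides $v^q,u^p$ are locally Lipschitz, and interior elliptic regularity gives $u,v\in C^{2k}(\R^n)$. If $p=q$, we take $u_R=v_R$ and obtain $u=v$.
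\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (2) is Theorem \ref{exist}. For $q=p$, condition (\ref{hyp}) reads $p\ge\frac{n+2k}{n-2k}$, so Theorem \ref{exist} also gives the `if' part of (1). The `only if' part follows from Theorems \ref{liou} and \ref{sub}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BN} H. Berestycki and L. Nirenberg, On the method of moving planes and the sliding method, Bol. Soc. Brasil. Mat. 22 (1991), 1--37.

\bibitem{CDM} G. Caristi, L. D'Ambrosio and E. Mitidieri, Representation formulae for solutions to some classes of higher order systems and related Liouville theorems, Milan J. Math. 76 (2008), 27--67.

\bibitem{CGHMV} H. Chan, M. d. M. Gonz\'alez, Y. Huang, E. Mainini and B. Volzone, Uniqueness of entire ground states for the fractional plasma problem, arXiv:2003.01093.

\bibitem{CLO} W. Chen, C. Li and B. Ou, Classification of solutions for an integral equation, Comm. Pure Appl. Math. 59 (2006), 330--343.

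\bibitem{DQ} W. Dai and G. Qin, Liouville type theorems for fractional and higher order H\'enon-Hardy type equations via the method of scaling spheres, arXiv:1810.02752.

\bibitem{DZ} J. Dou and M. Zhu, Nonlinear integral equations on bounded domains, J. Funct. Anal. 277 (2019), 111--134.

\bibitem{GS} B. Gidas and J. Spruck, Global and local behavior of positive solutions of nonlinear elliptic equations, Comm. Pure Appl. Math. 34 (1981), 525--598.

\bibitem{GT} D. Gilbarg and N. Trudinger, Elliptic Partial Differential Equations of Second Order, 2nd ed., Springer, 1983.

\bibitem{Le} P. Le, The polyharmonic H\'enon-Lane-Emden conjecture, arXiv:2611.02448.

\bibitem{LL} Y. Lei and C. Li, Sharp criteria of Liouville type for some nonlinear systems, arXiv:1301.6235.

\bibitem{Li} C. Li, A degree theory approach for the shooting method, arXiv:1301.6232.

\bibitem{LLZ} K. Li, H. Lu and Z. Zhang, The fractional H\'enon-Lane-Emden conjecture and some critical nonexistence phenomena, arXiv:2610.22802.

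\bibitem{YLi} Y. Y. Li, Remark on some conformally invariant integral equations: the method of moving spheres, J. Eur. Math. Soc. 6 (2004), 153--180.

\bibitem{Lieb} E. Lieb, Sharp constants in the Hardy-Littlewood-Sobolev and related inequalities, Ann. of Math. 118 (1983), 349--374.

\bibitem{Lin} C.-S. Lin, A classification of solutions of a conformally invariant fourth order equation in $\R^n$, Comment. Math. Helv. 73 (1998), 206--231.

\bibitem{LGZ} J. Liu, Y. Guo and Y. Zhang, Existence of positive entire solutions for polyharmonic equations and systems, J. Partial Differential Equations 19 (2006), 256--270.

\bibitem{MP} E. Mitidieri and S. I. Pohozaev, A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities, Proc. Steklov Inst. Math. 234 (2001).

\bibitem{NNPY} Q. A. Ng\^o, V. H. Nguyen, Q. H. Phan and D. Ye, Exhaustive existence and non-existence results for some prototype polyharmonic equations in the whole space, arXiv:1802.05956.

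\bibitem{NY} Q. A. Ng\^o and D. Ye, Existence and non-existence results for the higher order Hardy-H\'enon equation revisited, arXiv:2007.09652.

\bibitem{OAI} OpenAI, The subcritical H\'enon-Lane-Emden conjecture, preprint, September 2026, github.com/openai/math.

\bibitem{SZ} J. Serrin and H. Zou, Existence of positive solutions of the Lane-Emden system, Atti Sem. Mat. Fis. Univ. Modena 46 (1998), suppl., 369--380.

\bibitem{V} J. Villavert, Shooting with degree theory: Analysis of some weighted poly-harmonic systems, arXiv:1302.5441.

\bibitem{WX} J. Wei and X. Xu, Classification of solutions of higher order conformally invariant equations, Math. Ann. 313 (1999), 207--228.

\end{thebibliography}

\end{document}
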